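\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\gm}{\mathbf{G}_{{\rm m}}}
\newcommand{\ez}{E^{\circ}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hom}{\underline{\rm Hom}}
\newcommand{\Ext}{\underline{\rm Ext}^1}
\newcommand{\ext}{{\rm Ext}^1}

\begin{document}

\title{Class invariants: a divisor of degree 24}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Gillibert's theorem that the class-invariant homomorphism attached to a subgroup of order prime to $6$ of a semi-stable elliptic curve vanishes on torsion points. It rests on the divisor $E[6]-E[3]-E[2]+(0)$, which has degree $24$ and avoids the torsion of order prime to $6$. No covering of the base is used, and the base need not be excellent.

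\medskip

\noindent {\sc R\'esum\'e.} Le diviseur $E[6]-E[3]-E[2]+(0)$ fournit une preuve courte du th\'eor\`eme d'annulation de Gillibert, sans rev\^etement de la base ni hypoth\`ese d'excellence.
\end{abstract}

\maketitle


\section{Introduction}

Let $S$ be a noetherian, integral, normal scheme with generic point $\eta$, and let $G$ be a finite flat commutative $S$-group scheme with Cartier dual $G^D$. The Galois module structure of a $G^D$-torsor is recorded by its image under Waterhouse's homomorphism $\pi:H^1(S,G^D)\rightarrow\pic(G)$ (see \cite{w}).

Such torsors arise from the division of points on abelian varieties. Let $A$ and $A'$ be semi-stable $S$-group schemes whose generic fibres are dual abelian varieties. Assume that at least one of them has connected fibres, and that $G$ is a subgroup of $A$. Extending a construction of Taylor \cite{t}, Gillibert \cite{g1} attaches to these data the \emph{class-invariant homomorphism}
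\[
\begin{CD}
\psi:A'(S) @>>> H^1(S,G^D) @>\pi>> \pic(G)\,.
\end{CD}
\]
We give a new proof of his main result \cite[Th\'eor\`eme 1.1]{g1}, in which $S$ was also assumed to be excellent.

\begin{thm}
\label{main}
If $A_\eta$ is an elliptic curve and the order of $G$ is prime to $6$, then $\psi(p)=0$ for every torsion point $p\in A'(S)$.
\end{thm}

For curves with everywhere good reduction, the result goes back to Srivastav and Taylor \cite{st}, who assumed complex multiplication, and to Agboola \cite{a2}, who removed that assumption. Pappas \cite{p} then gave a geometric proof for elliptic curves over any base. The statement can fail for groups of $2$-power order \cite{bk,cnj}, and in higher dimension \cite{p,g3}.

The proof in \cite{g1} adapts the method of Pappas, and the later paper \cite{g2} relies on it. It shows that the Poincar\'e bundle is trivial on $A[n]\times_S A'[n]$ for $n$ prime to $6$, by translating its divisor by two suitably chosen $6$-torsion sections. Most of the work lies in obtaining these sections and then returning to $S$. One normalizes $S$ in the $6$-division field, and enlarges the semi-stable model by a theorem of Moret-Bailly \cite[IV, 8.2]{mb} so that the points extend to sections; this is where excellence is used. The biextension is extended to the new model, and the sections are chosen in three ways according to the characteristic. As the covering need not be flat, one descends by taking a norm over an open set with complement of depth at least $2$, and applying an injectivity theorem for Picard groups.

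We replace all of these steps by one observation. On any semi-stable model $E$ of an elliptic curve, with zero section $O$, the divisor
\[
D=E[6]-E[3]-E[2]+O=([2]^*-1)([3]^*-1)\,O
\]
is disjoint from $E[n]$: the factor $[2]^*-1$ shows this where $2$ is invertible, and the other factor where $3$ is invertible. Since $D$ has degree $24$, Abel's theorem expresses the $24$th power of the Poincar\'e bundle in terms of $D$. That power is therefore trivial on the $n$-torsion. So is the $n$th power, and the theorem follows.

The reduction to the Poincar\'e bundle, and the idea of using $6$-torsion to move a divisor away from $E[n]$, are taken from \cite{p,g1} (for the method of \cite{p} we rely on the account in \cite{g1}). The divisor $D$ is itself a classical object, the elliptic analogue of the sixth cyclotomic polynomial, and similar manipulations of the divisors $E[k]$ underlie Kato's construction of Siegel units \cite[\S 1]{k}. Our contribution is to use $D$, which is defined over $S$, in place of individual torsion sections.

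Section 2 sets up the duality between $A$ and $A'$. Section 3 recalls the definition of $\psi$ and reproves its known geometric description. Theorem \ref{main} is proved in Section 4.


\section{Duality over the base}

We keep the notation of the introduction. An $S$-group scheme is \emph{semi-stable} if it is smooth, separated and commutative, and the identity component of each fibre is a semi-abelian variety. If its fibres are connected, it is called \emph{semi-abelian}. Picard groups are written additively.

\subsection{The biextension}
The definition of $\psi$ starts from the biextension $W$ of $(A,A')$ by $\gm$ that extends the Poincar\'e biextension of the generic fibres. It exists and is unique because $S$ is normal and one of $A$, $A'$ has connected fibres \cite[II, 3.6]{mb}. We also write $W$ for the underlying line bundle. For an $S$-scheme $T$ and points $x\in A(T)$, $y\in A'(T)$, put
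\[
\langle x,y\rangle=[(x,y)^*W]\in\pic(T)\,.
\]
By the definition of a biextension, this symbol is additive in each variable.

\subsection{Autoduality}
\label{auto}
Suppose that $A_\eta$ is an elliptic curve. We identify $A'_\eta$ with $A_\eta$ in such a way that
\begin{equation}
\label{poincare}
W_\eta\simeq\Oc(\Delta-A_\eta\times\{0\}-\{0\}\times A_\eta)\,,
\end{equation}
where $\Delta$ is the diagonal. This formula is symmetric in the two factors.

Over a noetherian, integral, normal base, every homomorphism between the generic fibres of two semi-abelian schemes extends uniquely to the schemes \cite[I, 2.7]{fc}. Our identification thus extends to the identity components of $A$ and $A'$. Consequently $(A,A')$ is either $(E,\ez)$ or $(\ez,E)$, where $E$ is semi-stable and $\ez$ is its identity component.


\section{The geometric form of $\psi$}

\subsection{Definition}
Following \cite{g1}, we use fppf sheaves on the category of flat $S$-schemes. The sheaf $\Ext(G,\gm)$ is zero \cite[VIII, 3.3.1]{sga7}, so the splittings of an extension $\Omega$ of $G$ by $\gm$ form a $G^D$-torsor $\rho(\Omega)$. The map $\rho:\ext(G,\gm)\rightarrow H^1(S,G^D)$ is an isomorphism \cite[Theorem $2'$]{w}, and by definition $\pi(\rho(\Omega))$ is the class of the $\gm$-torsor $\Omega\rightarrow G$.

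The sheaf $\Hom(A,\gm)$ is also zero: for $T$ flat over $S$, a character of $A_T$ is trivial over $T_\eta$, hence trivial by flatness. We therefore have an exact sequence
\[
\begin{CD}
0\longrightarrow G^D @>\partial>> \Ext(A/G,\gm) @>>> \Ext(A,\gm)\longrightarrow 0\,.
\end{CD}
\]
Here $\partial\chi$ is the quotient of $\gm\times A$ by the graph of the character $\chi$. (The opposite sign convention replaces $\psi$ by $-\psi$, which has the same kernel.) A point $p\in A'(S)$ gives an extension $\Gamma_p=({\rm id}_A\times p)^*W$ of $A$ by $\gm$. The fibre of the sequence above $\Gamma_p$ is a $G^D$-torsor $\delta(\Gamma_p)$, and one sets $\psi(p)=\pi(\delta(\Gamma_p))$.

\subsection{Restriction to $G$}
The next lemma is due to Agboola \cite{a1} in the case of good reduction, and to Gillibert \cite{g1} in general.

\begin{lem}
\label{geom}
Let $i\in A(G)$ be the inclusion, and let $p_G\in A'(G)$ be the pullback of $p\in A'(S)$. Then $\psi(p)=\langle i,p_G\rangle$.
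\end{lem}

\begin{proof}
A local splitting $s$ of $i^*\Gamma_p$ gives an extension $\Gamma_p/s(G)$ of $A/G$ by $\gm$, whose pullback to $A$ is $\Gamma_p$. Multiplying $s$ by a character $\chi$ adds $\partial\chi$ to this extension. We obtain a morphism of $G^D$-torsors $\rho(i^*\Gamma_p)\rightarrow\delta(\Gamma_p)$, necessarily an isomorphism. So $\psi(p)$ is the class of the $\gm$-torsor $i^*\Gamma_p$, which is $\langle i,p_G\rangle$.
\end{proof}


\section{The elliptic case}

From now on $A_\eta$ is an elliptic curve. We shall deduce Theorem \ref{main} from the following statement, which for excellent $S$ is \cite[Th\'eor\`eme 4.1]{g1}.

\begin{thm}
\label{ppal}
If $n$ is prime to $6$, the line bundle $W$ is trivial on $A[n]\times_S A'[n]$.
\end{thm}

This statement is symmetric in $A$ and $A'$. By \S\ref{auto}, we may assume while proving it that $(A,A')=(E,\ez)$. The scheme $E$ is normal and integral, being smooth over $S$ with integral generic fibre.

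\subsection{The divisor}
The zero section $O$ of the smooth separated curve $E\rightarrow S$ is a Cartier divisor. For $k\geq1$ the map $[k]:E\rightarrow E$ is dominant, so $E[k]=[k]^*O$ is a Cartier divisor too. Its degree on $E_\eta$ is $k^2$. Hence
\[
D=E[6]-E[3]-E[2]+O
\]
has degree $36-9-4+1=24$ on $E_\eta$.

\begin{lem}
\label{disjoint}
If $n$ is prime to $6$, the support of $D$ does not meet $E[n]$.
\end{lem}

\begin{proof}
The open sets $S[1/2]$ and $S[1/3]$ cover $S$, so we may work over $S[1/a]$, where $\{a,b\}=\{2,3\}$. There $[a]$ is \'etale, so $O$ is open and closed in $E[a]$. Thus $Z=E[a]-O$ is an effective divisor all of whose geometric points have order exactly $a$. If $x$ is a geometric point of $E[n]$, then neither $x$ nor $bx$ lies on $Z$. Since $D=[b]^*Z-Z$, the lemma follows.
\end{proof}

\begin{rmq}
On $\gm$, the same formula gives the divisor of $\Phi_6(t)=t^2-t+1$. The lemma is the analogue of the fact that $\Phi_6(\zeta)$ is a unit for every root of unity $\zeta$ of order prime to $6$, including $\zeta=1$.
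\end{rmq}

\subsection{Comparison with the Poincar\'e bundle}
To pass from the generic fibre to the whole scheme we use a standard rigidity lemma, whose proof we include.

\begin{lem}
\label{rigid}
Let $Y$ be a locally noetherian, integral, normal scheme, and let $f:X\rightarrow Y$ be a smooth morphism with connected fibres and a section $e$. If a line bundle $\Lc$ on $X$ is trivial on the generic fibre of $f$, and $e^*\Lc$ is trivial, then $\Lc$ is trivial.
\end{lem}

\begin{proof}
Choose a generator $s$ of $\Lc$ on the generic fibre, scaled so that $e^*s$ extends to a generator of $e^*\Lc$. As $X$ is normal and integral, it suffices to show that $s$ has order $r=0$ at each codimension one point $z$ outside the generic fibre. The fibres of $f$ are integral and $f$ is flat. So $R=\Oc_{Y,f(z)}$ is a discrete valuation ring, $z$ is the generic point of its fibre, and a uniformizer $\varpi$ of $R$ is a uniformizer at $z$. Then $\varpi^{-r}s$ has neither zeros nor poles on $X\times_Y\Spec R$, and so generates $\Lc$ there. Pulling back by $e$ gives $r=0$.
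\end{proof}

For an $S$-scheme $T$ and $x\in E(T)$, put $h(x)=[x^*\Oc(D)]\in\pic(T)$.

\begin{lem}
\label{formula}
For all $x\in E(T)$ and $y\in\ez(T)$, we have
\begin{equation}
\label{key}
24\,\langle x,y\rangle=h(x)+h(y)-h(x+y)-h(0)\,.
\end{equation}
\end{lem}

\begin{proof}
It is enough to treat the universal case, where $T=E\times_S\ez$ and $x,y$ are the projections. We apply Lemma \ref{rigid} to the morphism $x:T\rightarrow E$ and to the difference of the two sides. Along the section $y=0$, both sides vanish.

The generic fibre is the elliptic curve $C$ obtained from $E_\eta$ by extending scalars to the function field $F$ of $E$. On it, $y$ is the identity and $x$ is a constant point $\xi\in C(F)$. By (\ref{poincare}), the left side restricts to the class of $24\,((\xi)-(0))$. Write $D=\sum m_j(P_j)$ on $C_{\overline F}$, so that $\sum m_j=24$. The classes $h(x)$ and $h(0)$ are trivial on $C$, so the right side restricts to the class of
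\[
\sum m_j\bigl((P_j)-(P_j-\xi)\bigr)\,.
\]
Both divisors have degree $0$ and sum $24\,\xi$. By Abel's theorem they have the same class in $\pic(C_{\overline F})$, into which $\pic(C)$ injects.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{ppal}]
Let $T=E[n]\times_S\ez[n]$, with projections $x$ and $y$. The points $x$, $y$, $x+y$ and $0$ all factor through $E[n]$. By Lemma \ref{disjoint}, $\Oc(D)$ is trivial on an open neighbourhood of $E[n]$, so (\ref{key}) gives $24\,\langle x,y\rangle=0$. Also $n\langle x,y\rangle=\langle nx,y\rangle=0$. As $n$ is prime to $24$, we get $\langle x,y\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d$ be the order of $G$. By Deligne's theorem, a finite locally free commutative group scheme is killed by its order \cite[\S 1]{to}. So Lemma \ref{geom} gives $d\,\psi(p)=\langle di,p_G\rangle=0$. Write the order of $p$ as $cm$, where $c=2^u3^v$ and $m$ is prime to $6$, and put $n=dm$. Then $i$ factors through $A[n]$ and $cp$ through $A'[n]$, so $c\,\psi(p)=\langle i,cp_G\rangle=0$ by Theorem \ref{ppal}. Since $c$ and $d$ are coprime, $\psi(p)=0$.
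\end{proof}


\end{document}
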